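\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title{On the rank of knot Floer homology of ribbon knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunfield, Gong, Hockenhull, Marengon, and Willis conjectured that the knot Floer homology of a ribbon knot has rank $1$ modulo $4$, or equivalently that the rank modulo $4$ is a concordance homomorphism. We disprove this conjecture with an explicit knot, built from torus knots by connected sums and cabling. We then show that the ranks of ribbon knots satisfy no congruence other than being odd. The proof follows the bigrading and the basepoint actions through the tensor product that computes a connected sum.
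\end{abstract}

\maketitle

\section{Introduction}

The knot Floer complex \cite{OSknots,Ras} has two gradings and two variables, one for each basepoint of a Heegaard diagram:
\[
	\deg U=(-2,0),\qquad \deg V=(0,-2).
\]
The rank $\rk K:=\dim\HFK(K;\Z/2)$ forgets all of this structure. It is an odd number, and
\[
	\rk(K\cs K')=\rk K\cdot\rk K',\qquad \rk(-K)=\rk K,
\]
where $-K$ is the reversed mirror image. Hence the ribbon knot $K\cs-K$ has rank $1$ modulo $8$, and a folk conjecture predicted the same for every ribbon knot.

Dunfield, Gong, Hockenhull, Marengon, and Willis \cite{DGHMW} found counterexamples, and conjectured instead that \emph{the rank of a ribbon knot is $1$ modulo $4$}. They proved this for fusion number one, checked it for 2.4 million ribbon knots, and showed that it holds if and only if the rank induces a homomorphism from the concordance group to $(\Z/4)^*$.

We show that this conjecture is false. Write $K_{p,q}$ for the $(p,q)$-cable of $K$, where $p$ is the winding number, and consider the knots
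\begin{equation}\label{eq:knots}
\begin{aligned}
	K_0&:=T_{4,5}\cs T_{4,5}\cs-T_{4,9}, &\qquad
	K_1&:=\big((K_0)_{3,1}\big)_{3,-1},\\
	J&:=K_1\cs-K_1, &
	L&:=(J\cs T_{5,8})_{3,1}\cs-\big((T_{5,8})_{3,1}\big).
\end{aligned}
\end{equation}
Then $L$ is ribbon and $\rk L\equiv3\pmod4$, see Theorem~\ref{thm:main}. No other modulus can repair the statement: by Theorem~\ref{thm:all}, every odd residue modulo every even number is the rank of a ribbon knot. The proofs need no computer calculation.

Our approach has a parallel in Putyra's work on composite links in Khovanov homology \cite{Put}. He splits the quantum degree in two. The homology lives on the diagonal of this bigrading, but the two degrees, together with the action at a basepoint, control the tensor product assigned to a connected sum. We need none of his theorems, but we use two analogous tools. Modulo $4$ everything off the diagonal cancels in conjugate pairs, and only a few summands of the complex of $J$ remain. One of them is a tensor product with $38^2$ generators. We never decompose it, because the basepoint actions and the bigrading show that it contributes nothing.

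The computations use the immersed curves of Hanselman, Rasmussen, and Watson \cite{HRW1,HRW2} and the cabling formula of Hanselman and Watson \cite{HW}. That formula was applied to ribbon knots in \cite{HKP} and to the figure-eight knot in \cite{HKPS}. Sums of torus knots like $K_0$ were used to produce large square summands in \cite{HHSZ}, and the fixed points of the symmetry of a curve were studied, for another purpose, in \cite{HMW}. The paper \cite{DGHMW} contains a parallel conjecture for reduced Khovanov homology, which we do not settle.

\subsection*{Outline}
Section~\ref{sec:curves} recalls the correspondence between complexes and curves. In Section~\ref{sec:count} we reduce the problem to counting certain branches of the curve of $J$ at one point. The complex of $K_1$ is determined up to conjugate pairs in Section~\ref{sec:composite}. In Section~\ref{sec:module} we count the branches with the help of the basepoint actions and prove the two theorems.

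\section{Bigraded complexes and curves}\label{sec:curves}

\subsection{Complexes}
Put $\F:=\Z/2$ and $\cR:=\F[U,V]/(UV)$. Our complexes are finitely generated free $\cR$-modules, bigraded by $(\gr_U,\gr_V)$, with a differential of degree $(-1,-1)$ that vanishes modulo $(U,V)$. The \emph{height}, or Alexander grading, $\frac12(\gr_U-\gr_V)$ is an integer, so each generator is either even or odd in both gradings. The Krull--Schmidt theorem holds, because the endomorphisms of degree $(0,0)$ form a finite dimensional algebra.

The \emph{conjugate} $\overline C$ of a complex $C$ is obtained by exchanging the two variables and the two gradings. The knot Floer complex $C(K)$ has $\rk K$ generators, and by \cite{OSknots,Zem}
\[
	C(K\cs K')\cong C(K)\otimes C(K'),\qquad
	C(-K)\cong C(K)^\vee,\qquad
	\overline{C(K)}\cong C(K).
\]
For a positive torus knot $C(K)$ is a \emph{staircase} \cite{OSlens}. It has generators $x_0,y_1,x_1,\dots,y_n,x_n$, whose heights are the exponents of the Alexander polynomial in decreasing order, and
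\[
	\partial y_i=U^{a_i}x_{i-1}+V^{b_i}x_i .
\]
We call the pairs $(a_i,b_i)$ its steps. An $a\times b$ \emph{rectangle} is a complex with four generators $s,p,q,r$ and
\[
	\partial s=U^ap+V^bq,\qquad \partial p=V^br,\qquad \partial q=U^ar.
\]
A $1\times1$ rectangle is a \emph{unit square}.

\subsection{Curves}
Let $Z$ be the cylinder $(\mathbb R/\Z)\times\mathbb R$ with the \emph{pegs} $(0,n+\frac12)$, $n\in\Z$, removed. Denote by $\mu$ and $\nu$ the vertical lines over $0$ and $\frac12$, and by $h_s$ the horizontal circle at height $s\in\Z$. The half-turn $\rho(x,y):=(-x,-y)$ fixes the origin $\omega$ and one point of $\nu$.

A closed curve in $Z$ that meets $\mu$ and $\nu$ minimally encodes a complex as follows.
\begin{itemize}
	\item A crossing with $\mu$ between the pegs $s\pm\frac12$ is a generator of height $s$.
	\item An arc to the right of $\mu$, joining heights $s<t$, is an arrow $U^{t-s}$ from the lower generator to the upper one.
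	\item An arc to the left of $\mu$, joining heights $s<t$, is an arrow $V^{t-s}$ from the upper generator to the lower one.
\end{itemize}
We call $t-s$ the \emph{length} of the arc. An arc that meets $\nu$ gives no arrow. Curves are primitive and are oriented so that the even generators are the crossings from left to right. A curve may carry a local system, which replaces each generator by a vector space. \emph{All counts below are weighted by the dimensions of the local systems.}

\begin{theorem}[\cite{HRW1,HRW2,KWZ}]\label{thm:curves}
The complex $C(K)$ is encoded by a collection $\gamma(K)$ of curves with indecomposable local systems, unique up to homotopy and isomorphism. Its components correspond to the indecomposable summands of $C(K)$, and determine them up to degree shifts $(n,n)$. One component $\gamma_0(K)$ has weight one and meets $\nu$ once. The others are disjoint from $\nu$.
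\end{theorem}

We call these other components \emph{loops} and write $\delta(K)$ for their collection. They are exactly the summands that become acyclic when $U$ is inverted. By the Krull--Schmidt theorem, direct summands of knot complexes and their tensor products are encoded by curves too. Duality reflects curves in $h_0$. Conjugation applies $\rho$ and, as it preserves the parity of generators, reverses orientations. In particular, $\rho$ takes $\gamma(K)$ to itself with the opposite orientation.

The quotient of $Z$ by the unit vertical translation is the punctured boundary of the knot exterior, with vertical meridian and horizontal longitude.

\begin{theorem}[\cite{HRW1}]\label{thm:pairing}
Let $Y$ be obtained by gluing two knot exteriors, and use the gluing map to draw both collections of curves in one punctured torus. If no curve of the first collection is parallel to a curve of the second, then $\dim\HF(Y;\F)$ is their minimal intersection number.
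\end{theorem}

\begin{theorem}[\cite{HW}]\label{thm:cabling}
The collection $\gamma(K_{p,q})$ is obtained as follows. Cut $\gamma(K)$ along $\nu$ and draw $p$ copies of it from left to right, each with its own pegs. Stretch them vertically by the factor $p$, and place each copy $q$ units lower than the previous one. Join the loose ends of consecutive copies. Finally, slide all pegs horizontally onto one vertical line, carrying the curves along.
\end{theorem}

When the picture is centered at $\omega$, this procedure commutes with $\rho$, which reverses the order of the copies.

\subsection{Central branches}
Give $Z$ the complete hyperbolic metric in its conformal class. The half-turn, the unit vertical translation, and the reflection in $\mu$ are isometries, so $\nu$ and the segments of $\mu$ are geodesic. No component of $\gamma(K)$ is a circle around a single peg; this is part of Lemma~\ref{lem:squares}, whose proof is purely algebraic. We may therefore represent all curves by geodesics, which realize minimal intersection numbers. Loops remain disjoint from $\nu$.

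\begin{definition}
A \emph{central branch} of a curve is a passage of its geodesic through $\omega$. Follow the branch from $\omega$ to the right, and record the change of height $d_i$ along the $i$-th arc. If this arc meets $\nu$, put $d_i=\infty$ and stop. The sequence $(d_1,d_2,\dots)$ is the \emph{word} of the branch. One branch is \emph{steeper} than another if its sequence
\begin{equation}\label{eq:key}
	\Big(\frac1{d_1},\,-\frac1{d_2},\,\frac1{d_3},\,-\frac1{d_4},\dots\Big)
\end{equation}
is lexicographically larger.
\end{definition}

A crossing at height $0$ is a central branch if and only if $\rho$ exchanges the two halves of the curve that start at this crossing. Indeed, a geodesic in the hyperbolic plane is reversed by a half-turn exactly when it contains the center.

The ray of a steeper branch leaves $\omega$ closer to the upward direction of $\mu$. To see this, follow two rays in the universal cover until they cross different lifts of the segments of $\mu$. For a ray heading right, the possible changes of height are ordered counterclockwise as $-1,-2,\dots,\infty,\dots,2,1$. For a ray heading left the order is reversed.

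\begin{definition}
A collection of loops is \emph{paired} if it has the form $\varepsilon\cup\rho(\varepsilon)$, where orientations are ignored. We write $C\approx C'$ if the curves of $C$ are those of $C'$ together with a paired collection.
\end{definition}

\begin{lemma}\label{lem:paired}
\leavevmode
\begin{enumerate}
	\item A paired collection has an even number of central branches with any given word.
	\item If $C\approx C'$, then $C^\vee\approx C'^\vee$. If in addition the collection of curves of $D$ is $\rho$-invariant, then $C\otimes D\approx C'\otimes D$.
	\item A self-conjugate sum of loops without central branches is paired.
\end{enumerate}
\end{lemma}
\begin{proof}
The collections $\varepsilon$ and $\rho(\varepsilon)$ have the same central branches, which proves (1). Conjugation commutes with duals and tensor products, which proves (2). In (3) conjugation permutes the isomorphism classes of indecomposable summands. If it fixed one of them, then $\rho$ would reverse the corresponding closed geodesic and fix a point on it. This point is not on $\nu$, so it would be $\omega$.
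\end{proof}

\section{Counting modulo four}\label{sec:count}

For a collection of loops $\delta$, let $\ell_s(\delta)$ be its minimal intersection number with $h_s$, and put $\ell(\delta):=\sum_s\ell_s(\delta)$. Modulo $4$ this number can be read from the rank of a cable.

\begin{lemma}\label{lem:cable}
Let $q\equiv1\pmod3$. The number $N$ of generators on the loops of $K_{3,q}$ does not depend on $q$, and $N\equiv\ell(\delta(K))\pmod4$.
\end{lemma}
\begin{proof}
The loops of $K_{3,q}$ form three copies of $\delta:=\delta(K)$. Adding $3$ to $q$ only translates the outer copies vertically, so $N$ does not change. The outer copies are exchanged by $\rho$, and each has an even number of generators. Together they contribute a multiple of $4$.

Orient the middle copy as $\delta$. It crosses $\mu$ equally often in both directions, and $\rho$ matches the right-to-left crossings at heights $s$ and $-s$. Hence $N$ is congruent to twice the number of right-to-left crossings of this copy at height $0$.

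The pegs $-\frac12$ and $\frac12$ come from the left and the right copy respectively. Before the pegs are slid, the segment of $\mu$ between them is an arc that runs across the whole middle column at height $0$. The middle copy meets this arc as $\delta$ meets $h_0$: in $\ell_0(\delta)$ points, half of them in each direction. Thus $N\equiv\ell_0(\delta)$. Finally, $\ell(\delta)\equiv\ell_0(\delta)\pmod 4$, because $\ell_s(\delta)=\ell_{-s}(\delta)$ is even for every $s$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\Gamma$ be a locally finite union of oriented geodesics that is transverse to $\delta(K)$ and has algebraic intersection number zero with it. Suppose that $\rho$ takes $\Gamma$ to itself with the opposite orientation. Then the number of intersections of $\delta(K)$ with $\Gamma$ is congruent modulo $4$ to twice the number of negative intersections at $\omega$.
\end{lemma}
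\begin{proof}
Exactly half of the intersections are negative. The half-turn preserves the orientation of $Z$ and reverses those of both collections, so there are as many negative intersections at a point $z$ as at $\rho(z)$. The only fixed point that can lie on a loop is $\omega$.
\end{proof}

If $W$ is a torus knot, then $\gamma(W)$ is a single curve with one central branch.

\begin{proposition}\label{prop:formula}
Let $W$ be a nontrivial positive torus knot, and let $K$ be a knot with $C(K)\cong C(K)^\vee$ and $\gamma_0(K)=h_0$. Let $\sigma$ be the number of central branches of $\delta(K)$ that are steeper than the one of $\gamma(W)$. Then for $q\equiv1\pmod3$
\[
	\rk\,(K\cs W)_{3,q}-\rk W_{3,q}\equiv\rk K-1+2\sigma\pmod4,
\]
and the left hand side does not depend on $q$.
\end{proposition}
\begin{proof}
Since $\cR$ is a summand of $C(K)$, we have $\gamma_0(K\cs W)=\gamma(W)$. By Theorem~\ref{thm:cabling} the left hand side counts the generators on the loops of $(K\cs W)_{3,q}$. By Lemma~\ref{lem:cable} it is independent of $q$ and congruent to $\ell:=\ell(\delta(K\cs W))$. To find $\ell$, we compute
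\begin{equation}\label{eq:difference}
	\dim\HF\big(S^3_1(K\cs W)\big)-\dim\HF\big(S^3_1(W)\big)
\end{equation}
from Theorem~\ref{thm:pairing} in two ways.

Cutting along the surgery torus shows that \eqref{eq:difference} is the intersection number of $\delta(K\cs W)$ with a line of slope $1$. A Dehn twist along the image of $\nu$ makes this line horizontal and does not move the loops. Hence \eqref{eq:difference} equals $\ell$.

An integral surgery on $K\cs W$ is also the union of the exteriors of $K$ and $W$, glued meridian to meridian by a map that depends only on the surgery coefficient. This map is a reflection composed with a power of the same Dehn twist, and the reflection preserves $\gamma(K)$ by self-duality. The component $h_0$ of $\gamma(K)$ accounts for the second term in \eqref{eq:difference}. Therefore $\ell$ is the intersection number in $Z$ of $\delta(K)$ with the union $\Gamma$ of all vertical translates of a twisted copy of $\gamma(W)$.

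The twist can be chosen to commute with $\rho$. Then $\Gamma$ is reversed by $\rho$, and exactly one translate is $\rho$-invariant. So $\Gamma$ has one branch at $\omega$, with the same word as that of $\gamma(W)$. Orient $\Gamma$ so that its tangent vector $w$ at $\omega$ points to the right, and orient $\mu$ by the upward vector $u$. Loops are contractible once the pegs are filled in, so Lemma~\ref{lem:fixed} applies to both $\Gamma$ and $\mu$. The two intersection numbers are $\ell$ and $\rk K-1$.

A central branch of $\delta(K)$ meets $\Gamma$ and $\mu$ with different signs exactly when its tangent line passes between $w$ and $u$. These are the branches steeper than that of $\gamma(W)$; there are no ties, since the word of a loop does not contain $\infty$. Hence $\ell\equiv\rk K-1+2\sigma$.
\end{proof}

\section{Complexes of composite knots}\label{sec:composite}

We now turn to the knots \eqref{eq:knots}. The staircase of $T_{4,5}$ has steps $(i,4-i)$ for $i=1,2,3$, and $S:=C(T_{4,9})$ has steps
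\[
	(1,3),\ (1,3),\ (2,2),\ (2,2),\ (3,1),\ (3,1).
\]
Let $B$ be the $2\times2$ rectangle whose generators $s$ and $r$ have height $0$. Its curve is invariant under $\rho$ and under the reflection in $h_0$.

\begin{lemma}\label{lem:square}
$C(T_{4,5})\otimes C(T_{4,5})\approx S\oplus B$.
\end{lemma}
\begin{proof}
We write tensors by juxtaposition. The elements $x_ix_i$ for $0\leqslant i\leqslant3$, together with $y_ix_{i-1}$, $x_ix_{i-1}$, and $x_iy_i$ for $1\leqslant i\leqslant3$, span a copy of $S$. For $1\leqslant i\leqslant j\leqslant3$ put
\begin{align*}
	s&=y_iy_j, & p&=x_{i-1}y_j+U^{j-i}y_ix_{j-1},\\
	q&=y_ix_j+V^{j-i}x_iy_j, & r&=x_{i-1}x_j+(UV)^{j-i}x_ix_{j-1}.
\end{align*}
Then $\partial s=U^ip+V^{4-j}q$, $\partial p=V^{4-j}r$, and $\partial q=U^ir$, so these elements span a rectangle $B_{ij}$. For $i<j$ let $B_{ji}$ be its image under the exchange of the tensor factors.

The $13+9\cdot4$ elements listed form a basis modulo $(U,V)$, hence a basis. Comparing sizes and gradings shows that $B_{ij}$ is conjugate to $B_{4-i,4-j}$. The only rectangle left without a partner is $B_{22}=B$.
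\end{proof}

\begin{lemma}\label{lem:cancel}
$S\otimes S^\vee\approx\cR$ and $B\otimes S^\vee\approx B$.
\end{lemma}
\begin{proof}
Identify $S\otimes S^\vee$ with the complex of endomorphisms of $S$. The identity has trace $13=1\in\F$, so it spans a summand $\cR$. The complement is a sum of loops, self-conjugate and self-dual. By Lemma~\ref{lem:paired}(3) it is enough to show that it has no central branch.

The two arcs at a central branch are exchanged by $\rho$, so their arrows both enter or both leave the generator. By self-duality we may assume that both enter, so the generator is a cycle. The generators of $S$ have distinct heights, so every generator of $S\otimes S^\vee$ of height $0$ has degree $(0,0)$. Our cycle is thus a nonzero chain map $f\colon S\to S$ of degree $(0,0)$.

Each of $\gr_U$ and $\gr_V$ is strictly monotone along the staircase, and each monomial in $\cR$ preserves one of them. Hence $f$ is diagonal. A diagonal chain map has equal entries at adjacent generators, so $f$ is the identity. But the identity does not become a boundary when $U$ is inverted, so it cannot lie in a loop.

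For the second statement, write $S$ as the cone of
\[
	(V^2y_3^*,\ U^2y_4^*)\colon D\oplus\overline D\longrightarrow\cR\,x_3,
\]
where $D$ is spanned by the six generators preceding $x_3$. Both $y_3^*$ and $y_4^*$ are chain maps. The complex $B$ is the tensor product of the cones of $U^2$ and $V^2$, so both monomials act on it null-homotopically. Therefore $B\otimes S\cong B\oplus(B\otimes D)\oplus(B\otimes\overline D)$, and it remains to take duals.
\end{proof}

\begin{proposition}\label{prop:K1}
We have $C(K_1)\approx\cR\oplus E$, where $E$ is the complex of a $\rho$-invariant loop of weight one. The upper half of this loop begins with a right arc and crosses $\mu$ at the heights
\begin{equation}\label{eq:E}
	0,1,3,5,6,8,9,10,12,14,13,12,10,9,8,6,4,3,1,0.
\end{equation}
The loop has two central branches, with words $(1,2,2,1,\dots)$ and $(1,2,1,2,\dots)$.
\end{proposition}
\begin{proof}
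Lemmas~\ref{lem:square}, \ref{lem:cancel}, and \ref{lem:paired}(2) give $C(K_0)\approx\cR\oplus B$. A $(3,\pm1)$-cabling takes $h_0$ to $h_0$, since $T_{3,\pm1}$ is the unknot. It takes paired collections to paired collections, and the two outer copies of a $\rho$-invariant loop are paired. So we only have to follow the middle copy of $B$ through two cablings.

The upper half of $B$ consists of two strands that climb from height $0$ and meet above the peg $\frac32$. We describe a strand by listing, from the bottom up, the sides $\mathsf L$ or $\mathsf R$ on which it passes the pegs. The strands of $B$ are $\mathsf{RR}$ and $\mathsf{LL}$.

In the middle copy of a cable, the peg $n+\frac12$ moves to $3n+\frac32$. For $q=1$ the peg $3n+\frac12$ arrives from the right, so it is passed on the left, and the peg $3n+\frac52$ arrives from the left. For $q=-1$ the sides are exchanged. Thus each letter $\mathsf X$ is replaced by $\mathsf{LXR}$ if $q=1$ and by $\mathsf{RXL}$ if $q=-1$. The last letter of the result is then dropped, as the strands do not reach that peg. We obtain
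\begin{align*}
	\mathsf{RR}&\longmapsto\mathsf{LRR\,LR}\longmapsto\mathsf{RLL\,RRL\,RRL\,RLL\,RR},\\
	\mathsf{LL}&\longmapsto\mathsf{LLR\,LL}\longmapsto\mathsf{RLL\,RLL\,RRL\,RLL\,RL}.
\end{align*}
The arcs are the maximal runs of equal letters. Their lengths are
\[
	(1,2,2,1,2,1,1,2,2)\qquad\text{and}\qquad(1,2,1,2,2,1,1,2,1,1).
\]
Going up the first strand and down the second gives \eqref{eq:E}. As in $B$, each strand continues below height $0$ by its own image under $\rho$. Hence both crossings at height $0$ are central branches.
\end{proof}

\section{Basepoint actions and the rank}\label{sec:module}

Expand the differential of a complex $C$ as
\[
	\partial=U\Phi+V\Psi+(\text{terms divisible by $U^2$ or $V^2$}).
\]
The maps $\Phi$ and $\Psi$ are well defined on $C/(U,V)$. For a knot they are the actions of the two basepoints \cite{Sar,Zem}. They commute, because $C(K)$ lifts to a complex over $\F[U,V]$, and $\Phi\Psi+\Psi\Phi$ is the coefficient of $UV$ in the square of the lifted differential.

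Let $\lin C$ be the module $C$ with the differential $U\Phi+V\Psi$. This operation commutes with direct sums, tensor products, duals, and conjugation. On a curve it erases all arcs of length greater than one.

\begin{lemma}\label{lem:squares}
If a component of $\gamma(K)$ has two consecutive arcs of length one around the same peg, then it is a unit square. The number of unit squares in $\gamma(K)$ is the rank of $\Phi\Psi$.
\end{lemma}
\begin{proof}
In the basis given by the curves, such a pair of arcs is the same as a nonzero component of $\Psi\Phi$ or of $\Phi\Psi$, from a crossing $z$ to a crossing $z'$. Since $\Phi\Psi=\Psi\Phi$, the other composition also leads from $z$ to $z'$. The four arcs involved close up to a unit square. So $\Phi\Psi$ vanishes on all other components, and its rank on a unit square is the weight of that square.
\end{proof}

Let $T_s$ be the staircase with the single step $(1,1)$ and with generators of heights $s+1$, $s$, $s-1$. Its upper arc is on the right. Put $T'_s:=(T_{-s})^\vee$, and let $\cR_s$ be the complex with one generator of height $s$. We call $s$ the \emph{center} of these complexes, and we disregard degree shifts $(n,n)$.

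\begin{lemma}\label{lem:no-trefoil}
The complex $\lin E$ has the form $P\oplus\overline P$. Neither $\lin E^\vee$ nor $\lin(E\otimes E^\vee)$ has a summand $T_0$.
\end{lemma}
\begin{proof}
Erase the arcs of length two in \eqref{eq:E}. What remains of $E$ is two copies of $T_0$, the pieces
\begin{equation}\label{eq:pieces}
	\cR_3,\quad\cR_6,\quad\cR_{12},\quad T_9,\quad T_9,\quad T'_{13},\quad\text{two single arrows},
\end{equation}
and the conjugates of the pieces \eqref{eq:pieces}. The first claim follows, because $T_0$ is self-conjugate. The only pieces of $\lin E^\vee$ with center $0$ are copies of $T'_0$.

For the tensor product we use the gradings. Given a complex $D$, the quotient $D/U$ is a direct sum of single generators and of cones of powers of $V$. Let $a(D)$ be the multiset of heights of the single generators, and define $b(D)$ likewise from $D/V$. These heights add under tensor products and change sign under duality. For a single arrow either $a$ or $b$ is empty, and for the other pieces
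\[
	(a,b)(T_s)=(s+1,s-1),\qquad (a,b)(\cR_s)=(s,s),\qquad (a,b)(T'_s)=(s-1,s+1).
\]
Suppose that $T_0$ is a summand of $\lin E\otimes(\lin E)^\vee$. Being indecomposable, it is a summand of $D\otimes D'^\vee$ for two pieces $D$ and $D'$ of $\lin E$. Then neither piece is a single arrow, and
\[
	a(D)-a(D')=1,\qquad b(D)-b(D')=-1.
\]
So $D$ and $D'$ have the same center but are not isomorphic. Our list contains no such pair.
\end{proof}

\begin{proposition}\label{prop:odd}
The number of central branches of $\delta(J)$ that are steeper than the one of $\gamma(T_{5,8})$ is odd.
\end{proposition}
\begin{proof}
The nonnegative exponents in the Alexander polynomial of $T_{5,8}$ are
\[
	14,13,9,8,6,5,4,3,1,0.
\]
The arcs between these heights alternate sides, starting on the right, so the arc between $1$ and $0$ is on the right. Hence the word of $\gamma(T_{5,8})$ is $(1,2,1,1,\dots)$. By \eqref{eq:key} a steeper branch has $d_1=1$, and either $d_2=-1$ or $|d_2|\geqslant2$.

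\medskip\noindent\textit{Branches with $d_1=1$ and $d_2=-1$.}
All of them are steeper. By Lemma~\ref{lem:squares} they lie on unit squares centered at $\omega$, and each such square has exactly one. The other unit squares are matched by $\rho$. So the number of these branches has the parity of the rank of $\Phi\Psi$ for $J$.

By Proposition~\ref{prop:K1} and Lemma~\ref{lem:no-trefoil}, the complex $\lin C(K_1)$ has the form $\cR\oplus Q\oplus\overline Q$. The same then holds for its tensor product with its dual, which is $\lin C(J)$. The map $\Phi\Psi=\Psi\Phi$ has equal ranks on conjugate summands, so the number is even.

\medskip\noindent\textit{Branches with $d_1=1$ and $|d_2|\geqslant2$.}
Proposition~\ref{prop:K1} and Lemma~\ref{lem:paired}(2) give
\begin{equation}\label{eq:J}
	C(J)\approx\cR\oplus E\oplus E^\vee\oplus(E\otimes E^\vee),
\end{equation}
and the paired part contributes an even number by Lemma~\ref{lem:paired}(1). At a branch of the present kind, the curve has a right arc from $0$ to $1$ and, by symmetry, a left arc from $0$ to $-1$. Both are followed by longer arcs. Erasing those leaves a summand $T_0$, so by Lemma~\ref{lem:no-trefoil} there is no such branch on $E^\vee$ or on $E\otimes E^\vee$.

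It remains to compare the two branches of $E$ with that of $T_{5,8}$. Their sequences \eqref{eq:key} are ordered as
\[
	\underbrace{\big(1,-\tfrac12,\tfrac12,\dots\big)}_{E}\ <\
	\underbrace{\big(1,-\tfrac12,1,-1,\dots\big)}_{T_{5,8}}\ <\
	\underbrace{\big(1,-\tfrac12,1,-\tfrac12,\dots\big)}_{E}.
\]
Exactly one branch of $E$ is steeper, and the total is odd.
\end{proof}

\begin{theorem}\label{thm:main}
For every $q\equiv1\pmod3$ the knot
\[
	L_q:=(J\cs T_{5,8})_{3,q}\cs-\big((T_{5,8})_{3,q}\big)
\]
is ribbon and $\rk L_q\equiv3\pmod4$. In particular, this holds for $L=L_1$, and the rank of knot Floer homology modulo $4$ is not a concordance invariant.
\end{theorem}
\begin{proof}
Put $W:=T_{5,8}$. As $J=K_1\cs-K_1$ is ribbon, there is a ribbon concordance from $W$ to $J\cs W$. Its cable, in which every birth and every band is replaced by three parallel copies, is a ribbon concordance from $W_{3,q}$ to $(J\cs W)_{3,q}$. Hence there is a ribbon concordance from the ribbon knot $W_{3,q}\cs-(W_{3,q})$ to $L_q$, so $L_q$ is ribbon.

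The complex $C(J)$ is self-dual, $\gamma_0(J)=h_0$ by \eqref{eq:J}, and $\rk J=(\rk K_1)^2\equiv1\pmod4$. Propositions~\ref{prop:formula} and \ref{prop:odd} give
\begin{equation}\label{eq:rank}
	\rk L_q=m(m+N),\qquad\text{where $m:=\rk W_{3,q}$ and $N\equiv2\pmod4$.}
\end{equation}
Since $m$ is odd, $m(m+N)\equiv1+2\pmod4$.
\end{proof}

Combining these knots with cables of the square knot removes all other possible congruences.

\begin{theorem}\label{thm:all}
For every even $M>0$ and every odd $r$ there is a ribbon knot whose rank is congruent to $r$ modulo $M$.
\end{theorem}
\begin{proof}
We use three families of ribbon knots.

\medskip\noindent\textit{The first family.}
The square knot $Q=T_{2,3}\cs-T_{2,3}$ has the curve $h_0$ and two unit squares. A unit square is a figure-eight curve around two adjacent pegs. In a $(p,1)$-cable with $p\geqslant2$, each copy of it has two generators next to each of its own two pegs. An inner copy has two more, because its neck passes first the pegs coming from the left and then those coming from the right. The $p$ copies thus have $6p-4$ generators, and the ribbon knot $Q_{p,1}$ has rank $12p-7$.

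\medskip\noindent\textit{The second family.}
Let $q=3k+1$ with $k\geqslant0$. The loops of $Q_{3,q}$ have $28$ generators by the above and Lemma~\ref{lem:cable}. Hence the ribbon knot $Q_{3,q}\cs-T_{3,q}$ has rank $m(m+28)$, where $m=\rk T_{3,q}=4k+1$.

\medskip\noindent\textit{The third family.}
The number $N$ in \eqref{eq:rank} does not depend on $q$. For large $q$, adding $3$ to $q$ increases $m$ by $4$, since each of the two arcs that join the copies in Theorem~\ref{thm:cabling} gains two crossings with $\mu$. So $m$ takes all residues modulo any odd number. For an odd prime there is a residue $m$ with $m(m+N)\not\equiv0$. By the Chinese remainder theorem, some $L_q$ has rank coprime to $M$.

\medskip
We may assume that $12$ divides $M$ and that $r>0$. Write $r=3^er'$ with $r'$ coprime to $6$. In the second family choose $m\equiv3^e\pmod{3^{e+1}}$ such that no prime factor $l>3$ of $M$ divides $m(m+28)$. The rank of this knot is $3^eu$ with $u$ coprime to $M$. As the rank is multiplicative, it is enough to realize the class $t:=r'u^{-1}$ modulo $M$, which is coprime to $6$.

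If $t\equiv3\pmod4$, divide $t$ by the rank of a knot $L_q$ that is coprime to $M$. Now $t\equiv1$ or $5\pmod{12}$. If $t\equiv1$, divide it further by a number $12p-7$ coprime to $M$. We are left with a class that is $5$ modulo $12$, and each such class contains a number $12p-7$ with $p\geqslant2$. The connected sum of the chosen knots has the required rank.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:formula} also shows that the homology cobordant spheres $S^3_1(J\cs T_{5,8})$ and $S^3_1(T_{5,8})$ have $\dim\HF$ differing by $2$ modulo $4$. All our statements concern $\Z/2$ coefficients, over which Theorems~\ref{thm:curves}--\ref{thm:cabling} are available. The argument depends on the cabling formula, so it does not carry over to Khovanov homology.
\end{remark}

\end{document}
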